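\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amsfonts}

\begin{document}

\title{Steiner Forest Orientation without Uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The {\sf Steiner Forest Orientation} problem asks for a cheapest subgraph of an undirected graph that can be oriented so that each of the given ordered node pairs is joined by a directed path. Cygan, Kortsarz, and Nutov obtained approximation ratio $4$ by proving that a certain family of cuts is uncrossable and then applying the primal-dual theorem for such families. We give a short elementary proof of their result. It uses no set-families, uncrossing, or linear programming. In their place is one induction, which closes a trail by a return path and contracts the two. The only theorem we use without proof is that of Robbins on strongly connected orientations.
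\end{abstract}

\section{Introduction}

\subsection{The problem considered and the result}

Graphs are undirected unless we say otherwise, and may have loops and parallel edges. Costs are non-negative rationals. We identify a subgraph with its edge set. Paths are simple, and a {\em trail} is a walk, possibly closed, that repeats no edge. A {\em bridge} is an edge that lies on no cycle. For a set $P$ of ordered node pairs, a graph is {\em $P$-orientable} if its edges can be directed so that there is a directed $uv$-path for every $(u,v)\in P$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf Steiner Forest Orientation}\\
{\em Instance:} A graph $G=(V,E)$, costs $c$ on $E$, and pairs $P\subseteq V\times V$.\\
{\em Objective:} Compute a cheapest $P$-orientable $H\subseteq E$, and a corresponding orientation.
\end{minipage}}
\end{center}

If we only require the two nodes of each pair to be connected in $H$, we get the {\sf Steiner Forest} problem. Our purpose is to give a simpler proof of the main theorem of \cite{CKN}.

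\begin{theorem}[Cygan, Kortsarz, and Nutov \cite{CKN}]\label{t:main}
There is a polynomial time algorithm for {\sf Steiner Forest Orientation} whose solution costs at most $4$ times the optimum.
\end{theorem}

As in \cite{CKN}, we buy a Steiner forest and then repair it. We route every pair in the forest, and the repair consists of putting on a cycle each edge that is used in both directions. For disjoint edge sets $F$ and $A$, let us say that $A$ {\em protects} $F$ if no edge of $F$ is a bridge of $F\cup A$.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf Bridge Elimination}\\
{\em Instance:} Disjoint edge sets $F,E$ on a node set $V$, and costs $c$ on $E$.\\
{\em Objective:} Compute a cheapest $A\subseteq E$ that protects $F$.
\end{minipage}}
\end{center}

\begin{theorem}\label{t:two}
Each of {\sf Bridge Elimination} and {\sf Steiner Forest} can be approximated within ratio $2$ in polynomial time.
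\end{theorem}

Both ratios are known. Since they carry most of the weight of Theorem~\ref{t:main}, we prove them rather than cite them. Section~\ref{s:main} derives Theorem~\ref{t:main} from Theorem~\ref{t:two}, and Section~\ref{s:two} proves Theorem~\ref{t:two}.

\subsection{Previous and related work}

The only earlier proof of Theorem~\ref{t:main} that we know is the one in \cite{CKN}. It expresses orientability as the covering of a set-function, and starts from the $2$-approximation for {\sf Steiner Forest} \cite{AKR,GW}. It then characterizes the sets that remain deficient, and shows that they form an uncrossable family whose minimal members can be computed. Finally, it invokes the primal-dual $2$-approximation for covering an uncrossable family \cite{WGMV,GGPS}. That theorem rests in turn on a degree inequality for inclusion-minimal covers, which is proved by uncrossing witness sets into a laminar family and counting within that family; see Nutov \cite{N} for a recent concise treatment.

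Our algorithm is essentially the same, and the contribution is in the proof. Fixing a route for each pair (Lemma~\ref{l:orient}) removes the set-function and the family of deficient sets. A direct induction (Lemma~\ref{l:degree}) gives the case of the degree inequality that we need. Thus the proof of uncrossability, the laminar witness family, and the count within it all disappear.

Ratio $2$ for {\sf Bridge Elimination} follows from \cite{WGMV}, and also from Jain's iterative rounding theorem \cite{J}; Klein and Ravi \cite{KR} gave an early primal-dual treatment of such two-connectivity problems. Closest to Lemma~\ref{l:degree} are two bounds on the leaf degrees in a minimal augmentation of a forest to a $2$-edge-connected {\em spanning} subgraph. Beyer, Chimani, and Spoerhase \cite{BCS} prove one by a charging argument along an ear decomposition, and Danciu and Ibrahimpur \cite{DI} prove another by laminar witness sets.

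The following ingredients are borrowed. The recursion in the proof of Theorem~\ref{t:two} is Bar-Yehuda's local ratio algorithm for {\sf Steiner Forest} \cite{B}, applied also to {\sf Bridge Elimination}. The return path in Lemma~\ref{l:degree} is the usual augmenting path of network flows. Lemma~\ref{l:orient} is a variant of the known test for $P$-orientability \cite{HM,CKN}, and relies on the following classical fact.

\begin{theorem}[Robbins \cite{R}]\label{t:R}
A connected graph without bridges has a strongly connected orientation.
\end{theorem}

Such an orientation can be found by depth-first search.

\section{Algorithm for {\sf Steiner Forest Orientation} (Theorem~\ref{t:main})}\label{s:main}

Let $J\subseteq E$ be a $2$-approximate solution to {\sf Steiner Forest} for the pairs in $P$. For each $(u,v)\in P$ fix a path from $u$ to $v$ in $J$, called the {\em route} of the pair. Let $F\subseteq J$ be the set of edges that are traversed in opposite directions by two routes.

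\begin{lemma}\label{l:orient}
An edge set $H\supseteq J$ is $P$-orientable if, and only if, no edge of $F$ is a bridge of $H$. In that case the orientation can be found in polynomial time.
\end{lemma}
\begin{proof}
If one $uv$-path in $H$ traverses a bridge of $H$, then all $uv$-paths in $H$ traverse it, in the same direction. So a bridge that belongs to $F$ is needed in both directions, and then $H$ is not $P$-orientable.

Suppose that no bridge of $H$ belongs to $F$. Direct each bridge as the routes traverse it, and arbitrarily if none does. By Theorem~\ref{t:R}, make each $2$-edge-connected component of $H$ strongly connected. Every step of a route now either follows a bridge in its direction or stays inside a strongly connected subgraph. Hence $u$ can reach $v$ for every $(u,v)\in P$.
\qed
\end{proof}

Consider the {\sf Bridge Elimination} instance with edge sets $F$ and $E\setminus F$, in which the edges of $J\setminus F$ cost zero and the other edges keep their costs. The algorithm computes a $2$-approximate solution $A$ to this instance and returns $H=J\cup A$. Since $H\supseteq F\cup A$, no edge of $F$ is a bridge of $H$, so Lemma~\ref{l:orient} provides the orientation.

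To bound the cost, let $H^*$ be an optimal solution to {\sf Steiner Forest Orientation}. It connects every pair, so $c(J)\le 2c(H^*)$. Its superset $J\cup H^*$ is $P$-orientable, so $(J\cup H^*)\setminus F$ protects $F$, by Lemma~\ref{l:orient}. Thus the {\sf Bridge Elimination} instance has a solution of cost $c(H^*\setminus J)$, and
\[
c(H)=c(J)+c(A\setminus J)\le 2c(H^*)+2c(H^*\setminus J)\le 4c(H^*)\ .
\]
This also shows that if either of the two subproblems is infeasible, then so is the input. Theorem~\ref{t:main} therefore follows from Theorem~\ref{t:two}.

\section{Algorithm for {\sf Bridge Elimination} and {\sf Steiner Forest} (Theorem~\ref{t:two})}\label{s:two}

When we contract a set of edges, all other edges are kept, even if they become loops or parallel. Contraction does not change the number of connected components. Applying this to $H$ and to $H\setminus\{e\}$ gives:
\begin{equation}\label{e:contract}
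\text{for $C\subseteq H$ and $e\in H\setminus C$,\quad $e$ is a bridge of $H$ $\iff$ $e$ is a bridge of $H/C$.}
\end{equation}
For a node set $T$, let $w_T(e)\in\{0,1,2\}$ be the number of ends of $e$ in $T$. Then $w_T(A)=\sum_{e\in A}w_T(e)$ is the total degree in $A$ of the nodes of $T$.

\begin{lemma}\label{l:degree}
Suppose that every edge of $F$ lies on a trail in $F$ that starts and ends in $T$. If $A$ protects $F$, then so does some $A'\subseteq A$ with $w_T(A')\le 2|T|$.
\end{lemma}
\begin{proof}
We use induction on $|F|$. If $F=\emptyset$, take $A'=\emptyset$. Otherwise, let $Q$ be a trail in $F$ with at least one edge, from $u\in T$ to $v\in T$. Direct the edges of $Q$ along the trail, and leave the other edges of $F\cup A$ undirected.

We claim that this mixed graph has a path $W$ from $v$ to $u$ (a single node, if $u=v$). If not, let $S$ be the set of nodes reachable from $v$, so $v\in S$ and $u\notin S$. Every edge with exactly one end in $S$ is an edge of $Q$ directed into $S$. Hence $Q$ never leaves $S$, and so it enters $S$ exactly once. The entering edge is then a bridge of $F\cup A$ that belongs to $F$, a contradiction.

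Following $Q$ and then $W$ gives a closed walk that traverses no edge in both directions, so its edge set $C$ has no bridge. Contract $C$ into a single node, and let $T'$ be the image of $T$. If $W$ contains $j$ nodes of $T$ then, as $W$ is a path with both ends in $T$,
\[
w_T(W)=2(j-1)\qquad\text{and}\qquad |T'|\le |T|-(j-1)\ .
\]
A trail in $F$ with ends in $T$ contracts to a trail in $F\setminus C$ with ends in $T'$. By (\ref{e:contract}), $A\setminus C$ protects $F\setminus C$ in the contracted graph. Since $|F\setminus C|<|F|$, induction gives $A''\subseteq A\setminus C$ that protects $F\setminus C$ there and has $w_{T'}(A'')\le 2|T'|$.

Put $A'=A''\cup(A\cap W)$, so that $C\subseteq F\cup A'$. No edge of $F\cap C$ is a bridge of $F\cup A'$, because $C$ has no bridge. No edge of $F\setminus C$ is one either, by (\ref{e:contract}). So $A'$ protects $F$, and
\[
w_T(A')\le w_{T'}(A'')+w_T(W)\le 2|T'|+2(j-1)\le 2|T|\ ,
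\]
as required.
\qed
\end{proof}

We now give a recursive algorithm for a feasible instance of {\sf Bridge Elimination}, and prove ratio $2$ by induction on $|F|+|E|$. If $F=\emptyset$, return $\emptyset$. If $F$ contains a cycle (possibly a loop), contract it and recurse; by (\ref{e:contract}), the feasible solutions do not change.

Otherwise $F$ is a nonempty forest. Let $T$ be the set of its nodes of degree $1$. Every feasible solution has an edge at each node of $T$. Also, every edge of $F$ lies on a path in $F$ between two nodes of $T$, so Lemma~\ref{l:degree} applies. Hence for every inclusion-minimal feasible $A$ and every feasible $B$,
\begin{equation}\label{e:local}
w_T(A)\le 2|T|\le 2w_T(B)\ .
\end{equation}
The algorithm continues as follows.
\begin{enumerate}
\item Among the edges $e\in E$ with $w_T(e)>0$, choose one that minimizes $\varepsilon=c(e)/w_T(e)$. Put $c'=c-\varepsilon w_T$, so that $c'\ge 0$ and $c'(e)=0$.
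\item Contract $e$ and recurse with the costs $c'$, obtaining a solution $A_0$.
\item Return an inclusion-minimal feasible subset $A$ of $A_0\cup\{e\}$.
\end{enumerate}
The edge $e$ exists by (\ref{e:local}), as $T\ne\emptyset$. By (\ref{e:contract}), a set $X\subseteq E\setminus\{e\}$ is feasible after contracting $e$ exactly when $X\cup\{e\}$ is feasible before. Feasibility is also preserved by adding edges. So, for an optimal solution $B$, the set $B\setminus\{e\}$ is feasible for the recursive call, and $A_0\cup\{e\}$ is feasible in Step~3. By induction, $c'(A)\le c'(A_0)\le 2c'(B)$. Together with (\ref{e:local}), this gives
\[
c(A)=c'(A)+\varepsilon w_T(A)\le 2c'(B)+2\varepsilon w_T(B)=2c(B)\ .
\]
The recursion has depth at most $|F|+|E|$, and Step~3 takes one feasibility test per edge. Step~1 increases no cost and at most doubles the common denominator of the costs. The running time is therefore polynomial.

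For {\sf Steiner Forest}, let $T$ be the set of nodes that occur in a pair $(u,v)$ with $u\ne v$. Return $\emptyset$ if $T=\emptyset$. Otherwise perform the same three steps, replacing the pairs by their images when $e$ is contracted. Feasibility behaves as before under contracting and adding edges, so only (\ref{e:local}) needs to be checked. Every feasible solution has an edge at each node of $T$. An inclusion-minimal solution $A$ is a forest with all its leaves in $T$. Its non-isolated nodes have average degree less than $2$, and those outside $T$ have degree at least $2$, so $w_T(A)\le 2|T|$.

This proves Theorem~\ref{t:two}, and with it Theorem~\ref{t:main}.

\section{Conclusions and open problems}

Ratio $4$ for {\sf Steiner Forest Orientation} follows from Robbins' theorem and two runs of one local ratio recursion. The first run is justified by the average degree of a forest, and the second by Lemma~\ref{l:degree}. Like the analysis in \cite{CKN}, Section~\ref{s:main} gives ratio $\rho+2$ from any $\rho$-approximation for {\sf Steiner Forest}, and some $\rho<2$ is now achievable \cite{AGHJM,GT}. We do not know whether an equally short argument gives ratio $3$, which the two-phase method attains for undirected two-connectivity requirements \cite{KR}.

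\begin{thebibliography}{99}

\bibitem{AKR}
A.~Agrawal, P.~Klein, and R.~Ravi.
When trees collide: an approximation algorithm for the generalized Steiner problem on networks.
{\em SIAM J. Comput.}, 24(3):440--456, 1995.

\bibitem{AGHJM}
A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and M.~Mahdavi.
Breaking a long-standing barrier: $2-\varepsilon$ approximation for Steiner forest.
In {\em FOCS}, pages 373--444, 2025.

\bibitem{B}
R.~Bar-Yehuda.
One for the price of two: a unified approach for approximating covering problems.
{\em Algorithmica}, 27(2):131--144, 2000.

\bibitem{BCS}
S.~Beyer, M.~Chimani, and J.~Spoerhase.
A simple primal-dual approximation algorithm for 2-edge-connected spanning subgraphs.
In {\em COCOON}, 2020. arXiv:1808.04651.

\bibitem{CKN}
M.~Cygan, G.~Kortsarz, and Z.~Nutov.
Steiner forest orientation problems.
In {\em ESA}, pages 361--372, 2012. Full version: arXiv:1112.2273.

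\bibitem{DI}
A.~C. Danciu and S.~Ibrahimpur.
Better-than-3 approximation for 2ECSS using the primal-dual method.
arXiv:2611.32924, 2026.

\bibitem{GGPS}
M.~Goemans, A.~Goldberg, S.~Plotkin, D.~Shmoys, \'E.~Tardos, and D.~Williamson.
Improved approximation algorithms for network design problems.
In {\em SODA}, pages 223--232, 1994.

\bibitem{GW}
M.~Goemans and D.~Williamson.
A general approximation technique for constrained forest problems.
{\em SIAM J. Comput.}, 24(2):296--317, 1995.

\bibitem{GT}
A.~Gupta and V.~Traub.
Steiner forest: a simplified better-than-2 approximation.
arXiv:2511.18460, 2025.

\bibitem{HM}
R.~Hassin and N.~Megiddo.
On orientations and shortest paths.
{\em Linear Algebra Appl.}, 114/115:589--602, 1989.

\bibitem{J}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
{\em Combinatorica}, 21(1):39--60, 2001.

\bibitem{KR}
P.~Klein and R.~Ravi.
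When cycles collapse: a general approximation technique for constrained two-connectivity problems.
In {\em IPCO}, 1993. Also Technical Report CS-92-30, Brown University.

\bibitem{N}
Z.~Nutov.
Extending the primal-dual 2-approximation algorithm beyond uncrossable set families.
arXiv:2307.08270, 2023.

\bibitem{R}
H.~E. Robbins.
A theorem on graphs, with an application to a problem of traffic control.
{\em Amer. Math. Monthly}, 46(5):281--283, 1939.

\bibitem{WGMV}
D.~Williamson, M.~Goemans, M.~Mihail, and V.~Vazirani.
A primal-dual approximation algorithm for generalized Steiner network problems.
{\em Combinatorica}, 15(3):435--454, 1995.

\end{thebibliography}

\end{document}
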